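\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\cu}{c_{\mathrm{u}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ggamma}{\boldsymbol{\gamma}}

\begin{document}

\title[Growth of Tonelli periodic orbits]{Growth of Tonelli periodic orbits on surfaces,\\ and an exceptional energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Tonelli Lagrangian of class $C^2$ on a closed surface. We show that, for almost every energy in $(e_0(L),\cu(L))$, the number of prime periodic orbits grows at least linearly with the absolute value of the action, and at least like $T/(\log T)^{1+\epsilon}$ with the period $T$. This strengthens a theorem of Asselle and Mazzucchelli, which gives infinitely many orbits for smooth $L$. We also show that ``almost every'' cannot be replaced by ``every'': there is a $C^2$ Tonelli Lagrangian on $S^2$ with exactly six prime periodic orbits on one level of this range. The example is rotationally symmetric, and we prove that no $C^\infty$ example has this symmetry.
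\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On high energy levels, a Tonelli Lagrangian system is a reparametrized Finsler geodesic flow, and its periodic orbits can be studied like closed geodesics. On low energy levels the action functional is unbounded from below and may violate the Palais--Smale condition. The multiplicity theorems in this range hold for almost every energy, and give no estimate on the number of orbits of a given size. This paper addresses both limitations on surfaces: we count periodic orbits on almost every level, and we show that exceptional levels exist.

Let $M$ be a closed surface. A Tonelli Lagrangian is a function $L:\Tan M\to\R$ that is fiberwise superlinear with positive definite fiberwise Hessian. As in \cite{Mat91}, we only require $L$ to be of class $C^2$. The dual Hamiltonian $H$ is then $C^2$, and the Euler--Lagrange flow is $C^1$ and preserves the energy $E=L_vv-L$. Its periodic orbits with energy $k$ are the critical points of the free-period action
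\[
\SSS_k(\beta)=\int_0^\tau \big[L(\beta,\dot\beta)+k\big]\,\diff t,\qquad \beta:\R/\tau\Z\to M .
\]
We set $e_0(L)=\max_q E(q,0)$, and we denote by $\cu(L)$ the supremum of those $k$ for which some contractible loop has negative action $\SSS_k$. A periodic orbit is \textbf{prime} if $\tau$ is its minimal period. Orbits are counted up to time shifts.

Every level in $(e_0(L),\cu(L))$ carries a periodic orbit that locally minimizes the action. This is due to Taimanov \cite{Tai92} and Contreras, Macarini, and Paternain \cite{CMP04} for magnetic Lagrangians, and to Asselle and Mazzucchelli \cite{AM19} for smooth Tonelli ones. Asselle, Benedetti, and Mazzucchelli \cite{ABM21} showed that the orbit can be taken embedded. After earlier work in \cite{Con06,AMP15}, Abbondandolo, Macarini, Mazzucchelli, and Paternain \cite{AMMP17} found infinitely many periodic orbits with negative action on almost every level in the magnetic case. The extension to smooth Tonelli Lagrangians is \cite[Theorem~1.3]{AM19}.

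We begin with a quantitative form of this theorem. Among the prime periodic orbits with energy $k$ and negative action, let $N_k(T)$ be the number of those with period at most $T$, and $P_k(a)$ the number of those with action at least $-a$. Both numbers may be infinite.

\begin{thm}\label{t:growth}
Let $L$ be a Tonelli Lagrangian of class $C^2$ on a closed surface $M$. For almost every $k\in(e_0(L),\cu(L))$ and every $\epsilon>0$,
\[
\liminf_{a\to\infty}\frac{P_k(a)}{a}>0,\qquad
\limsup_{T\to\infty}\frac{N_k(T)}{T}>0,\qquad
\lim_{T\to\infty}\frac{N_k(T)(\log T)^{1+\epsilon}}{T}=\infty .
\]
If $M$ is orientable, for almost every $k$ in this range either $N_k(T)=\infty$ for some $T$, or every sufficiently long interval in $(-\infty,0)$ contains the action of a prime periodic orbit with energy $k$.
\end{thm}

We know of no earlier growth estimate in this setting, even for smooth magnetic Lagrangians. The proofs in \cite{AMMP17,AM19} show that high iterates of a given orbit are not mountain passes. The threshold depends on the orbit, so no rate follows. We use instead a minimax between two parts of the set of all iterated loops, which produces prime orbits directly. As in those papers, we rely on Struwe's monotonicity argument \cite{Str90}, brought to this problem by Contreras \cite{Con06}, and on Bangert's idea of moving one loop at a time \cite{Ban80}. We also use Hedlund's cutting of loops in an annulus \cite{Hed32}. Counting prime orbits by means of the arithmetic of the order of iteration goes back, for closed geodesics, to work such as Hingston's \cite{Hin93}. Theorem~\ref{t:growth} is proved in Sections~\ref{s:minimizers} and~\ref{s:growth}.

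The main question left by \cite{AMMP17,AM19} is whether every level in $(e_0(L),\cu(L))$ has infinitely many periodic orbits. Its version on the 2-sphere is stated as an open problem in \cite{AABMT17}. See \cite{AsBM26} for a recent survey, and for the existence of one contractible magnetic geodesic on every sufficiently low level. In the class of Lagrangians of Theorem~\ref{t:growth}, the answer is negative.

\begin{thm}\label{t:example}
There exist a rotationally symmetric Tonelli Lagrangian $L:\Tan S^2\to\R$ of class $C^2$ and an energy $k\in(e_0(L),\cu(L))$ such that $L$ has exactly six prime periodic orbits with energy $k$.
\end{thm}

The examples with finitely many periodic orbits in \cite{Kat73}, \cite{Ben16}, and \cite[Section~5]{AM19} have, respectively, energy above $\cu(L)$, a non-exact magnetic form, and energy below $e_0(L)$. A local minimizer seems to rule out examples of this kind, since orbits that linger near it wind around many times. In Section~\ref{s:example} we cancel this winding against that of two orbits travelling in the opposite direction. A similar cancellation occurs in Wilson's plug \cite{Wil66}; here it has to be reconciled with fiberwise convexity. We also use the classical deformations of Zoll surfaces of revolution \cite[Chapter~4]{Bes78} and Katok's irrational rotation \cite{Kat73}.

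Like the counterexample to the Hamiltonian Seifert conjecture of Ginzburg and G\"urel \cite{GG03}, our example is only $C^2$. In Section~\ref{s:smooth} we show that it cannot be smoothed while keeping the symmetry.

\begin{thm}\label{t:smooth}
Let $L$ be a $C^\infty$ Tonelli Lagrangian on $S^2$ or $\T^2$ that is invariant under the standard circle action. Every energy level in $(e_0(L),\cu(L))$ carries infinitely many prime periodic orbits.
\end{thm}

We do not settle the question for $C^\infty$ Lagrangians without symmetry, and we do not claim that the rates in Theorem~\ref{t:growth} are optimal.

\section{Local minimizers and their iterates}\label{s:minimizers}

\subsection{The functional setting}

It suffices to prove Theorem~\ref{t:growth} for oriented $M$. Indeed, passing to the orientation cover preserves $e_0$ and $\cu$. A prime orbit of the cover projects onto a prime orbit traversed once or twice, and at most two prime orbits have the same projection.

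We fix an interval $[k_-,k_+]\subset(e_0(L),\cu(L))$ and a smooth contractible loop $\alpha$ with $\SSS_{k_+}(\alpha)<0$. As usual, we modify $L$ at large velocities so that it has the form $C|v|^2-C'$ outside a compact set. This affects neither the levels below $k_+$ nor the action of $\alpha$. Now $L_{vv}$ is uniformly positive, and in charts
\begin{equation}\label{e:bounds}
|L_{vv}|\leq C,\qquad |L_{qv}|\leq C(1+|v|),\qquad |L_{qq}|\leq C(1+|v|^2).
\end{equation}
We identify the space of loops with $\Lambda=W^{1,2}(\R/\Z,M)\times(0,\infty)$, the second coordinate being the period $\tau$, and we give it the standard product metric. The functional $\SSS_k$ has a locally Lipschitz gradient. Every Palais--Smale sequence with periods in a compact subset of $(0,\infty)$ has a convergent subsequence; see \cite[Proposition~3.12]{Con06} or \cite[Lemma~5.3]{Abb13}. These facts only use~\eqref{e:bounds} and the positivity of $L_{vv}$. Indeed, such a sequence is bounded in $W^{1,2}$, and evaluating $\diff\SSS_k$ on the difference with a weak limit turns weak convergence into strong convergence.

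For $k>e_0(L)$, let $F_k(q,v)=\max\{\xi(v)\ |\ H(q,\xi)\leq k\}$. This is the support function of a convex body with positively curved $C^2$ boundary. Hence, for $v\neq0$, it is $C^2$, its fiberwise Hessian is positive transversally to $v$, and $F_k(q,v)+F_k(q,-v)>0$. If we reparametrize a piecewise $C^1$ immersed loop $\beta(s)$ by $\diff t=\theta\,\diff s$, its action becomes $\int\theta\,[L(\beta,\beta'/\theta)+k]\,\diff s$. The integrand is convex in $\theta$, and attains its minimum $F_k(\beta,\beta')$ when the new velocity has energy $k$. By interpolating $\theta$ linearly, we can therefore deform $\beta$, without increasing $\SSS_k$, into its \textbf{parametrization with energy $k$}, whose action is $\int F_k(\beta,\beta')\,\diff s$.

\subsection{Embedded minimizers}

A \textbf{boundary} is an embedded piecewise smooth multicurve that is the oriented boundary of an open subset of $M$. Its action and period are the sums of those of its components. We use two results on smooth Tonelli Lagrangians, valid for $k\in(e_0(L),\cu(L))$.
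\begin{itemize}
\item The action $\SSS_k$ has a negative minimum on the set of boundaries, and the components of a minimizer are periodic orbits with energy $k$ \cite[Theorem~1.1 and Section~2.2]{ABM21}.
\item A boundary $\ggamma$ has period at most $(\SSS_k(\ggamma)+\int_M|\diff\vartheta|)/(k-e_0(L))$, where $\vartheta=L_v(\cdot,0)$ \cite[Lemma~2.9]{AM19}.
\end{itemize}
The following consequence holds for our $C^2$ Lagrangian.

\begin{lem}\label{l:waist}
For each $k\in[k_-,k_+]$ there are an embedded periodic orbit $\gamma$ with energy $k$ and $\SSS_k(\gamma)<0$, and an open annulus $A_0\supset\gamma$, such that $\SSS_k(\beta)\geq\SSS_k(\gamma)$ for all piecewise smooth embedded loops $\beta$ homotopic to $\gamma$ in $A_0$.
\end{lem}

\begin{proof}
Choose smooth Tonelli Lagrangians $L_i$ that equal $L$ outside a fixed compact set and converge to $L$ in $C^2$. Let $\ggamma_i$ be a minimizing boundary of $L_i$ at energy $k$. Fix $k'\in(k,\cu(L))$ and a large $i_0$. Using a minimizing boundary of $L_{i_0}$ at energy $k'$ as a competitor, we see that the actions of the $\ggamma_i$ stay below a negative constant. Their periods are bounded. Their speeds are bounded above and away from zero, and their accelerations are bounded, so they have no short components. Hence a subsequence converges in $C^2$ to a finite collection $\ggamma$ of periodic orbits of $L$ with energy $k$ and negative total action.

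We claim that $\ggamma$ is embedded. Suppose that at least two branches, counted with multiplicity, pass through a point $q$. Being limits of disjoint arcs, they are all tangent at $q$. Take a chart centered at $q$ in which they are tangent to the horizontal unit vector $e$. For small $\rho$ and large $i$, the part of $\ggamma_i$ in $[-\rho,\rho]^2$ consists of at least two disjoint graphs over $[-\rho,\rho]$, with slopes $O(\rho)$ and heights $O(\rho^2)$. Two adjacent graphs have opposite orientations, since $\ggamma_i$ is a boundary. Delete them and close up with two vertical segments. The result is a boundary, and with the parametrization with energy $k$ the action has changed by
\[
-2\rho\,\big(F_k(q,e)+F_k(q,-e)\big)+O(\rho^2)<0 .
\]
This contradicts the minimality of $\ggamma_i$ and proves the claim.

Let $\gamma$ be a component of $\ggamma$ with negative action, and $A_0$ a tubular neighborhood whose closure avoids the other components. For large $i$, replacing the component of $\ggamma_i$ in $A_0$ by $\beta$ gives a boundary. The inequality follows as $i\to\infty$.
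\end{proof}

\subsection{Loops in a thin annulus}

The \textbf{degree} of a loop in an annular neighborhood of $\gamma$ is its homotopy class, as a multiple of the class of $\gamma$.

\begin{lem}\label{l:trap}
Let $k_0\in(k_-,k_+)$ be such that $N_{k_0}(T)<\infty$ for all $T$, and let $\gamma$ be given by Lemma~\ref{l:waist} at energy $k_0$. There are a compact annular neighborhood $A$ of $\gamma$, a compact interval $I\subset(k_-,k_+)$ with $k_0$ in its interior, and $\delta,\mu>0$ such that the following hold for all $k\in I$.
\begin{itemize}
\item[(i)] $\SSS_k$ has a minimum $m(k)\in[-1/\mu,-\mu]$ on the loops of degree $1$ in $A$.
\item[(ii)] Every loop $\beta$ of degree $n\geq1$ in $A$ satisfies $\SSS_k(\beta)\geq n\,m(k)$. If $\beta$ meets $\partial A$, then $\SSS_k(\beta)\geq n\,m(k)+\delta$.
\end{itemize}
\end{lem}

\begin{proof}
We have $H(q,L_v(q,0))=E(q,0)<k_0$. On a thin enough tubular neighborhood of $\gamma$, the form $L_v(\cdot,0)$ is uniformly close to a closed 1-form $\omega$. After shrinking $A_0$, we thus have $L+k-\omega\geq b(1+|v|^2)$ over $A_0$, for some $b>0$ and all $k$ near $k_0$. For loops in $A_0$, set
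\begin{equation}\label{e:positive}
\widetilde\SSS_k(\beta):=\SSS_k(\beta)-\deg(\beta)\int_\gamma\omega\ \geq\ b\int_0^\tau(1+|\dot\beta|^2)\,\diff t\ \geq\ b\,\mathrm{length}(\beta).
\end{equation}
Loops of degree $1$ with bounded action have periods bounded above and away from zero, and are bounded in $W^{1,2}$. Since the action is weakly lower semicontinuous, it has a minimum on the loops of degree $1$ in any compact subannulus.

Every loop is a limit in $\Lambda$ of smooth immersed loops whose self-intersections are finitely many transverse double points. By cutting at double points, such a loop splits into embedded loops, each of degree $0$ or $\pm1$. Degree and action are additive, so a loop of degree $n$ has at least $n$ pieces of degree $1$. All pieces have positive $\widetilde\SSS_k$.

It follows from Lemma~\ref{l:waist} that $\gamma$ minimizes $\SSS_{k_0}$ among all loops of degree $1$ in $A_0$. Each minimizer is a prime periodic orbit with negative action and bounded period, so there are finitely many. Choose compact annular neighborhoods $A'\subset\mathrm{int}(A)\subset A\subset A_0$ of $\gamma$ such that $A$ contains no minimizer other than $\gamma$. Point~(i) holds for $k$ near $k_0$. By compactness and lower semicontinuity, there are $\delta_0>0$ and $I$ such that, for $k\in I$, the loops of degree $1$ in $A$ not contained in $\mathrm{int}(A')$ have action at least $m(k)+\delta_0$.

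To prove~(ii), approximate $\beta$ by a loop in $\mathrm{int}(A)$ as above and split it. The first inequality follows from~\eqref{e:positive}. Suppose that $\beta$ meets $\partial A$. If a piece of degree $1$ leaves $A'$, we gain $\delta_0$. Otherwise the remaining pieces cover an arc from $A'$ to a point near $\partial A$, and in the limit we gain $b\,\mathrm{dist}(A',\partial A)$.
\end{proof}

Let $\gamma_k$ be a minimizer in~(i). By~(ii), it lies in the interior of $A$. We write $\beta^n$ for the $n$-th iterate of a loop $\beta$.

\begin{lem}\label{l:exit}
There is $C_0>0$ such that, for all $k\in I$ and $n\geq1$, a path in $\{\SSS_k\leq n\,m(k)+C_0\}$ joins $\gamma_k^n$ to an $n$-th iterate with action less than $n\,m(k)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a shortest Riemannian geodesic from $q=\gamma_k(0)$ to $\alpha(0)$. For a large $l$ independent of $k$, the loop $\alpha_q=\sigma*\alpha^l*\overline\sigma$ has negative action $\SSS_k$. It can be grown from the point $q$ through loops based at $q$ with action at most a constant $C_0$ independent of $k$: first grow $\sigma*\overline\sigma$, and then use a fixed based null-homotopy of $\alpha^l$. Grow a copy of $\alpha_q$ at each of the $n$ passages of $\gamma_k^n$ through $q$, one after the other. Each completed step lowers the action, and the path ends at $(\gamma_k*\alpha_q)^n$.
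\end{proof}

\section{Growth of low energy periodic orbits}\label{s:growth}

\subsection{A property of iterated periodic orbits}

The next lemma holds for every order of iteration, and the orbit need not be isolated. It uses that $M$ is an orientable surface.

\begin{lem}\label{l:descent}
Let $z$ be a periodic orbit with energy $k\in[k_-,k_+]$, and let $j\geq2$, $c=\SSS_k(z^j)$, and $r>0$. There is an open neighborhood $\UU\subset\Lambda$ of $z^j$ with the following property. Every $\beta\in\UU\cap\{\SSS_k<c\}$ can be joined, inside $\{\SSS_k<c\}$, to a $j$-th iterate that is, up to reparametrization, uniformly $r$-close to $z^j$.
\end{lem}

\begin{proof}
We first reduce to graphs over $z$. Divide $z^j$ into short arcs, each contained in a chart. By~\eqref{e:bounds} and the Poincar\'e inequality, the action with fixed endpoints and fixed duration is convex on the arcs that are $W^{1,2}$-close to one of these. If $\beta$ is close to $z^j$, the implicit function theorem provides, for each corresponding arc of $\beta$, a solution of the Euler--Lagrange equation with the same endpoints and duration that is $C^1$-close to the arc of $z^j$. By convexity, the linear interpolation from $\beta$ to this broken solution does not increase the action.

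Let $T$ be the period of $z$ and $\nu$ its unit normal, which is $T$-periodic since $M$ is oriented. Set $\Theta(t,y)=\exp_{z(t)}(y\nu(t))$. The broken solution is a reparametrization of $t\mapsto\Theta(t,y(t))$, where $y$ is $jT$-periodic, piecewise $C^1$, and as small as we wish in $W^{1,\infty}$. We deform it into its parametrization with energy $k$. With this parametrization, the graphs depend continuously on $y$ as elements of $\Lambda$, and their action is
\[
\FF(y)=\int_0^{jT}f(t,y,\dot y)\,\diff t,\qquad f(t,y,\dot y)=F_k(\Theta,\Theta_t+\dot y\,\Theta_y).
\]
The function $f$ is $T$-periodic in $t$. Its derivatives in $(y,\dot y)$ up to order two are continuous, and $f_{\dot y\dot y}>0$. Moreover $\FF(0)=c$ and $\diff\FF(0)=0$. It remains to join $y$, inside $\{\FF<c\}$, to a small $T$-periodic function.

Let $\lambda$ be the lowest eigenvalue of $Q=\diff^2\FF(0)$ with respect to the $L^2$ product. If $w$ is an eigenfunction for $\lambda$, so is $|w|$, because $Q(|w|)=Q(w)$. Thus $|w|$ is a $C^1$ solution of a linear second order equation, and has no zeros, as a zero would be double. Hence the eigenspace is spanned by a positive function $\phi$, which must be $T$-periodic. Notice also that
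\begin{equation}\label{e:hessian}
|\diff^2\FF(y)[w,w]-Q(w)|\leq o(1)\,\|w\|_{W^{1,2}}^2\qquad\text{as }\|y\|_{W^{1,\infty}}\to0 .
\end{equation}

Suppose that $\lambda\geq0$. Then $Q$ is coercive on $\phi^\perp$. By~\eqref{e:hessian}, $\FF$ is convex on the intersection of a small $W^{1,\infty}$-ball with any hyperplane parallel to $\phi^\perp$. The translates $y(\cdot+iT)$, for $i=1,\dots,j$, lie in the same such hyperplane and have the same action. Their average is $T$-periodic, and $\FF\leq\FF(y)$ on the segment from $y$ to it.

Suppose that $\lambda<0$. By~\eqref{e:hessian}, we can fix a small $\rho>0$ such that $s\mapsto\FF(y+s\phi)$ is strictly concave on $[-\rho,\rho]$ for all small $y$. In particular $\FF(\pm\rho\phi)<c$. For one of the two signs, $\FF\leq\FF(y)$ on the segment from $y$ to $y\pm\rho\phi$. If $y$ is small enough, then $\FF<c$ on the segment from $y\pm\rho\phi$ to the $T$-periodic function $\pm\rho\phi$.
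\end{proof}

\subsection{A minimax scheme between iterated loops}

We keep the data of Lemmas~\ref{l:trap} and~\ref{l:exit}. Fix an integer $D>(C_0+2)/\mu$ that is divisible by all positive integers up to $(C_0+1)/\delta$, and set
\[
\N_*=\{1+D,\ 1+2D,\ 1+3D,\ \dots\}.
\]
For $n\in\N_*$, let $\AAA_n\subset\Lambda$ be the open set of loops of degree $n$ in $\mathrm{int}(A)$. Its boundary is contained in the set $\BB_n$ of loops of degree $n$ in $A$ that meet $\partial A$. If $\beta^j\in\BB_n$ with $j\geq2$, then $j$ divides $n$, and so $j\delta>C_0+1$. Lemma~\ref{l:trap}(ii), applied to $\beta$, gives
\begin{equation}\label{e:gap}
\SSS_k(\beta^j)\geq n\,m(k)+j\delta>n\,m(k)+C_0+1,\qquad\forall k\in I.
\end{equation}
We split the set $\{\beta^j\ |\ \beta\in\Lambda,\ j\geq2\}$ of iterated loops into the part $X_n$ contained in $\AAA_n$ and the rest $Y_n$. We define
\[
c_n(k)=\inf_u\ \max_{s\in[0,1]}\SSS_k(u(s)),
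\]
where $u:[0,1]\to\Lambda$ ranges over the continuous paths from $X_n$ to $Y_n$. This class of paths does not depend on $k$, so $c_n$ is non-decreasing. Every such path meets $\BB_n$, and the path of Lemma~\ref{l:exit} belongs to the class. Therefore
\begin{equation}\label{e:window}
n\,m(k)+\delta\leq c_n(k)\leq n\,m(k)+C_0<-2,\qquad\forall k\in I.
\end{equation}

\begin{prop}\label{p:prime}
If $c_n$ is differentiable at $k\in\mathrm{int}(I)$, there is a prime periodic orbit with energy $k$, action $c_n(k)$, and period at most $c_n'(k)+3$.
\end{prop}

\begin{proof}
Set $c=c_n(k)$ and $R=c_n'(k)$. Let $K$ be the set of critical points of $\SSS_k$ with action $c$ and period at most $R+3$. Suppose, for a contradiction, that $K$ consists of iterated loops; this includes the case $K=\varnothing$.

By~\eqref{e:gap}, $K$ avoids $\BB_n$. Hence, if a loop is uniformly close to $\zeta\in K$, it belongs to $\AAA_n$ if and only if $\zeta$ does. Lemma~\ref{l:descent} gives open sets $\UU_X\subset\AAA_n$ and $\UU_Y\subset\Lambda\setminus\AAA_n$ covering $K$, such that all points of $\UU_X\cap\{\SSS_k<c\}$ can be joined to $X_n$, and all points of $\UU_Y\cap\{\SSS_k<c\}$ to $Y_n$, inside $\{\SSS_k<c\}$.

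Let $\Phi_t$ be the flow of $-\nabla\SSS_k/(1+\|\nabla\SSS_k\|^2)^{1/2}$. It is forward complete on $\{\SSS_k\leq-1\}$, where the period is bounded away from zero because $L$ is bounded from below. It commutes with time shifts, so it sends $j$-th iterates to $j$-th iterates. By~\eqref{e:gap}, it preserves both $X_n\cap\{\SSS_k\leq c+1\}$ and $Y_n\cap\{\SSS_k\leq c+1\}$.

For small $\epsilon>0$, choose a path $u$ from $X_n$ to $Y_n$ along which $\SSS_{k+\epsilon}\leq c+(R+2)\epsilon$. Then $u'=\Phi_1\circ u$ is again a path from $X_n$ to $Y_n$. Suppose that $\SSS_k(u'(s))\geq c$. Then $\SSS_k(u(s))\geq c$, so the period of $u(s)$ is
\[
\frac{\SSS_{k+\epsilon}(u(s))-\SSS_k(u(s))}{\epsilon}\leq R+2 .
\]
On the flow line from $u(s)$ to $u'(s)$ the period is at most $R+3$, and the action stays in $[c,c+(R+2)\epsilon]$. This flow line thus has length at most $((R+2)\epsilon)^{1/2}$, and contains a point where $\|\nabla\SSS_k\|=O(\epsilon^{1/2})$. By the compactness of Palais--Smale sequences with bounded periods, for $\epsilon$ small enough
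\[
u'([0,1])\subset\{\SSS_k<c\}\cup\UU_X\cup\UU_Y .
\]

Let $\Omega_X$ be the union of the path components of $\{\SSS_k<c\}$ that meet $X_n$, and $\Omega_Y$ the union of the others. By the definition of $c$, the set $\Omega_X$ avoids $Y_n$, and hence it avoids $\UU_Y$. Also, $\Omega_Y$ avoids $\UU_X$. The open sets $\Omega_X\cup\UU_X$ and $\Omega_Y\cup\UU_Y$ are therefore disjoint. They cover the path $u'$, which starts in the first and ends in the second. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
If $N_k(T)=\infty$ for some $T$, then $P_k(a)=\infty$ for some $a$, and there is nothing to prove. The other energies in $(k_-,k_+)$ are covered by countably many intervals $I$ as in Lemma~\ref{l:trap}. Since $[k_-,k_+]$ is arbitrary, it suffices to treat almost every $k$ in one such $I$.

For almost every $k\in I$, all the monotone functions $c_n$ are differentiable at $k$. Proposition~\ref{p:prime} gives prime orbits $\zeta_n$, for $n\in\N_*$, with actions in the intervals~\eqref{e:window}. These intervals are pairwise disjoint, since $D\mu>C_0$, and they are equally spaced. This proves the estimate on $P_k$ and the last assertion of the theorem.

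By~\eqref{e:window}, $\int_Ic_n'\,\diff k\leq Cn$ with $C$ independent of $n$. The non-negative functions
\[
g_i(k)=4^{-i}\sum_{n\in\N_*,\ n\leq2^i}\big(c_n'(k)+3\big)
\]
are thus bounded in $L^1(I)$. For large $i$ the sum has at least $2^i/(2D)$ terms, and at least half of them are at most $4D\,2^ig_i(k)$. Hence
\begin{equation}\label{e:count}
N_k\big(4D\,2^ig_i(k)\big)\geq\frac{2^i}{4D}.
\end{equation}
By Fatou's lemma, $\liminf_i g_i(k)<\infty$ almost everywhere, and~\eqref{e:count} gives the second estimate. For each rational $\epsilon>0$, the series $\sum_i i^{-1-\epsilon/2}g_i$ is integrable. So, for almost every $k$, we have $g_i(k)\leq i^{1+\epsilon/2}$ for all large $i$. Applying~\eqref{e:count} with the largest $i$ such that $4D\,2^ii^{1+\epsilon/2}\leq T$, we obtain the third estimate.
\end{proof}

\section{A Tonelli Lagrangian with an exceptional energy level}\label{s:example}

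\subsection{Reduction by rotations}\label{ss:reduction}

Let $x\in\R/2\pi\Z$ and $y$ be the longitude and the latitude on $S^2$, or the two angles on $\T^2$. We write covectors as $p\,\diff x+\eta\,\diff y$. Let $H$ be a Tonelli Hamiltonian independent of $x$, and let $\Sigma=H^{-1}(k)$ with $k>e_0$. Away from the poles, the quotient of $\Sigma$ by rotations is a surface $B$ in $(y,p,\eta)$-space. Its slice over $y$ is a convex curve, on which the first integral $p$ ranges over an interval $[h_-(y),h_+(y)]$. We call \textbf{tips} the two points where $p=h_\pm(y)$.

The critical points of $p|_B$ are the tips with $h_\pm'(y)=0$. They correspond to periodic orbits along parallels, with $\pm\dot x>0$ and action $\pm2\pi h_\pm(y)$. The orbits over a level arc that ends at critical points are not periodic. Over a regular closed level curve, each turn around the curve advances $x$ by
\begin{equation}\label{e:drift}
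\Delta=\oint\frac{H_p}{H_\eta}\,\diff y=-\frac{\diff}{\diff p}\oint\eta\,\diff y .
\end{equation}
The last integral is the area enclosed by the curve in the $(y,\eta)$-plane. The orbits over the curve are periodic if and only if $\Delta\in2\pi\mathbb{Q}$.

We will construct a hypersurface for which these areas are affine in $p$. Our starting point is the unit cotangent bundle of the round sphere. It is given by $|\eta|=w(\cos y,p)$, where
\begin{equation}\label{e:round}
w(r,p)=\sqrt{(1-p^2/r^2)_+},\qquad\int_0^{\pi/2}w(\cos y,p)\,\diff y=\frac\pi2\,(1-|p|)_+ .
\end{equation}

\subsection{A cancellation of singularities}

Three critical points will lie on the level $p=-\frac12$, near which we use the coordinate $t=\frac14-p^2$. Set $s_0=\frac1{100}$, $\psi(s)=\log^2s$, and $\psi_0(s)=-\log s$. Their contribution to the area will be modelled on
\[
J(t)=\int_0^{s_0}\Big[\sqrt{(s^2-t)_+}+\sqrt{(s^2+t)_+}\Big]\psi(s)\,\diff s+\int_0^{s_0}\sqrt{(t-s^2)_+}\ \psi_0(s)\,\diff s .
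\]

\begin{lem}\label{l:cancel}
There are constants $a_\pm,b_\pm$ such that $J-e$ is smooth near $0$, where $e(0)=0$ and $e(t)=|t|(a_\pm\log|t|+b_\pm)$ for $\pm t>0$.
\end{lem}

\begin{proof}
For small $t>0$, the substitution $s=\sqrt t\,\sigma$ shows that the second integral has the form of $e$. It vanishes for $t\leq0$. In the first integral, subtract $2s$ from the bracket and extend the domain to $(0,\infty)$. This changes the integral by a smooth function of $t$ near $0$, and the result is
\[
|t|\int_0^\infty\Xi(\sigma)\big(\tfrac12\log|t|+\log\sigma\big)^2\diff\sigma,\qquad
\Xi(\sigma)=\sqrt{(\sigma^2-1)_+}+\sqrt{\sigma^2+1}-2\sigma .
\]
Here $\Xi(\sigma)=O(\sigma^{-3})$, and $\int_0^R\Xi=\frac12(\operatorname{arsinh}R-\operatorname{arcosh}R)+o(1)\to0$ as $R\to\infty$. So the coefficient of $|t|\log^2|t|$ vanishes.
\end{proof}

The remainder $e$ is smaller than $|t|\psi(\sqrt{|t|})$ by a logarithmic factor, and this allows us to remove it within the $C^2$ class. Let $\chi$ be a smooth function with support in $(2,3)$ and integral $1$. Let $\chi_1$ be a smooth cutoff with support in $(-1,1)$ that equals $1$ near $0$. For small $t_1>0$ and $0\leq s\leq2s_0$, set
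\[
Z(s,t)=\sqrt{(s^2-t)_+}-\chi_1(t/t_1)\,\frac{e(t)\,\chi\big(s/\sqrt{|t|}\big)}{\sqrt{|t|}\ \psi(s)} .
\]
The correction term is understood to vanish unless $s^2/9<|t|<s^2/4$. It also vanishes for $s\geq3\sqrt{t_1}$.

\begin{lem}\label{l:Z}
If $t_1$ is small enough, the following hold.
\begin{itemize}
\item[(i)] Replacing $\sqrt{(s^2-t)_+}$ by $Z(s,t)$ in the definition of $J$ gives a function that is smooth near $t=0$.
\item[(ii)] For $p<0$ and $t=\frac14-p^2<s^2$, we have $Z>0$ and $\partial_p^2Z<0$.
\item[(iii)] The surface $\{|\eta|=Z(s,t),\ t\leq s^2\}$ is a graph $t=s^2-\eta^2+g(s,\eta)$. The function $g$ is smooth for $s>0$ and vanishes unless $s/2\leq|\eta|\leq2s$. For $l=0,1,2$, its derivatives of order $l$ are $o(s^{2-l})$ as $s\to0$.
\end{itemize}
\end{lem}

\begin{proof}
The replacement subtracts $\chi_1(t/t_1)e(t)$ from $J$, which proves~(i). For $s\in[\frac12,2]$ and $\lambda\to0$,
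\[
\lambda^{-1}Z(\lambda s,\lambda^2t)-\sqrt{(s^2-t)_+}=O(1/|\log\lambda|)
\]
in every $C^l$ norm, uniformly in $t_1$. The left-hand side is supported in $|t|\leq s^2/4$, where the square root is smooth and positive, with negative first and second $t$-derivatives. Point~(iii) follows from the implicit function theorem. On the support of the correction we also obtain $Z>0$, $Z_{tt}\leq-s^{-3}/C$, and $|Z_t|\leq Cs^{-1}$, so that $\partial_p^2Z=4p^2Z_{tt}-2Z_t<0$. Elsewhere $Z=(p^2-\frac14+s^2)^{1/2}$ is a concave branch of a hyperbola.
\end{proof}

\subsection{The energy hypersurface}

\begin{prop}\label{p:surface}
There is a $C^2$ hypersurface $\Sigma_0\subset\Tan^*S^2$ of the form
\[
h_-(y)\leq p\leq h_+(y),\qquad|\eta|=W(y,p),
\]
with $h_\pm$ and $W$ even in $y$. It coincides with the round one near the poles, and its fibers are closed convex curves with positive curvature. Moreover, on $[0,\pi/2)$:
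\begin{itemize}
\item[(i)] $h_+$ has exactly two critical points, $0$ and $y_+$, with values $-\frac12$ and $1$;
\item[(ii)] $h_-$ is increasing and has exactly two critical points, $0$ and $y_-$, with values $-1$ and $-\frac12$;
\item[(iii)] $\int_0^{\pi/2}W(y,p)\,\diff y=\frac\pi2(1-|p|)_+$, where $W$ is extended by zero.
\end{itemize}
\end{prop}

\begin{proof}
We use two small parameters: first we fix $u_1>0$, and then $\epsilon>0$.

\smallskip\noindent\textbf{Step 1: a family of convex bodies.}
For $0\leq s\leq2s_0$, the graphs of $w(1,p)$ and $3Z(s,\frac14-p^2)$ over $p<0$ cross near $p=-0.57$. Take a smooth concave regularization of the minimum of these two functions that differs from it only near the crossing. It is the half-width of a positively curved convex body $K_1(s)$ in the $(p,\eta)$-plane, symmetric in $\eta$. This body agrees with the unit disk in $\{p\leq-0.6\}$, and its right tip is at $p=-(\frac14-s^2)^{1/2}$. Let $K_2(u)$ be the ellipse with half-width $w(\cos u,p)$.

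We set $K(u)=K_1(u+1)$ for $u\in[-1,-1+s_0]$, and $K(u)=K_2(u)$ for $u\in[-u_1,\pi/2)$. In between we use the Minkowski combination
\[
K(u)=(1-\theta(u))\,K_1(\hat s(u))+\theta(u)\,K_2(\hat u(u)).
\]
Here $\hat s\leq2s_0$ and $\hat u\geq-2u_1$ are smooth non-decreasing extensions of $u+1$ and $u$. The function $\theta$ goes smoothly from $0$ to $1$, is flat at both ends, and has $\theta'>0$ in between. Support functions add under Minkowski sums, so all the $K(u)$ are positively curved. Let $\Omega(u,p)$ be the half-width of $K(u)$, extended by zero, and $h(u)$ the position of its right tip. Then $h'>0$ on $(-1,0)$, and $h(u)=\cos u$ for $u\geq-u_1$. As $u_1\to0$, the functions $\Omega(u,\cdot)$ with $u\leq2u_1$ tend uniformly to $w(1,\cdot)$ in $C^2([-\frac34,-\frac58])$.

\smallskip\noindent\textbf{Step 2: two changes of variable.}
Let $\lambda$ be a smooth function such that $\lambda(u)+\lambda(-u)=1$, $\lambda(u)=0$ for $u\leq-u_1/2$, and $\lambda(u)>0$ for $u>-u_1/2$. Let $\sigma$ be a smooth function on $(-1,\pi/2]$ with integral zero such that:
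\begin{itemize}
\item $\sigma(-1+s)=\psi(s)/3$ for $0<s\leq s_0$, and $\sigma>0$ on $(-1,-u_1/2]$;
\item $\sigma=0$ on $[-u_1/4,u_1/4]$ and on $[2u_1,\pi/2]$.
\end{itemize}
For small $\epsilon$, the formula $y=\int_{-1}^u(\lambda+\epsilon\sigma)$ defines a homeomorphism $u(y)$ from $[0,\pi/2]$ to $[-1,\pi/2]$. It is smooth with positive derivative for $y>0$, and $u(y)=y$ for $y\geq2u_1$. Since $\Omega$ is even in $u$ on $[-u_1,u_1]$,
\begin{equation}\label{e:top}
\int_0^{\pi/2}\big[\Omega(u(y),p)-w(\cos y,p)\big]\,\diff y=\epsilon\int\Omega(u,p)\,\sigma(u)\,\diff u .
\end{equation}

Next, let $\sigma_1(r)$ have support in $[0.45,0.55]$ and integral zero, and be smooth for $r\neq\frac12$. For $0<s\leq s_0$ we require
\[
\sigma_1(r)\,|\diff r|=
\begin{cases}
r\,\psi(s)\,\diff s&\text{if }r^2=\frac14+s^2,\\
r\,\psi_0(s)\,\diff s&\text{if }r^2=\frac14-s^2.
\end{cases}
\]
For small $\epsilon$, the formula $y=\arccos R+\epsilon\int_R^1\sigma_1$ defines a decreasing function $R(y)$. It equals $\cos y$ unless $\cos y\in[0.45,0.55]$, and tends uniformly to $\cos y$ as $\epsilon\to0$. We define $y_-$ by $R(y_-)=\frac12$. We have
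\begin{equation}\label{e:bottom}
\int_0^{\pi/2}\big[w(R(y),p)-w(\cos y,p)\big]\,\diff y=\epsilon\int w(r,p)\,\sigma_1(r)\,\diff r .
\end{equation}

\smallskip\noindent\textbf{Step 3: the area.}
Choose smooth cutoffs $\phi$ and $\phi_1$ such that $\phi=0$ for $p\leq-\frac34$, $\phi=1$ for $p\geq-\frac58$, $\phi_1=1$ for $p\leq-\frac14$, and $\phi_1=0$ for $p\geq0$. For $y\geq0$, set
\begin{align*}
W_0(y,p)=w(\cos y,p)&+\phi(p)\big[\Omega(u(y),p)-w(\cos y,p)\big]\\
&+\phi_1(p)\big[w(R(y),p)-w(\cos y,p)\big].
\end{align*}
The two brackets are supported in disjoint intervals of $y$. Where $\phi$ is not locally constant, the first bracket is $C^2$-small in $p$ if $u_1$ is small. The same holds for $\phi_1$ and the second bracket if $\epsilon$ is small. So the fibers are positively curved. Their tips are $h_+(y)=h(u(y))$ and $h_-(y)=-R(y)$.

By~\eqref{e:round}, \eqref{e:top}, and~\eqref{e:bottom}, $\int_0^{\pi/2}W_0\,\diff y=\frac\pi2(1-|p|)_++\epsilon\,a(p)$, where
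\[
a(p)=\phi(p)\int\Omega(u,p)\,\sigma(u)\,\diff u+\phi_1(p)\int w(r,p)\,\sigma_1(r)\,\diff r .
\]
This function is independent of $\epsilon$ and supported in $[-\frac34,\cos(u_1/4)]$. We claim that it is smooth. Near a right tip, $\Omega$ is $\sqrt{(h(u)-p)_+}$ times a smooth function, and $h'\neq0$ on the support of $\sigma$ except at $u=-1$. Taking $h(u)-p$ as variable of integration shows that the first term is smooth for $p\neq-\frac12$. The same argument applies to the second term. Near $p=-\frac12$ both cutoffs equal $1$, and $r\,w(r,p)=\sqrt{(t\pm s^2)_+}$ for $r^2=\frac14\pm s^2$. So the parts of the two integrals with $s\leq s_0$ add up to the smooth function of Lemma~\ref{l:Z}(i). The remaining parts are smooth as before, and the claim follows.

Let $\chi_2$ be smooth, with support in $[-u_1/8,u_1/8]$ and $\int\chi_2\lambda\,\diff u=1$. We define
\[
W(y,p)=W_0(y,p)-\epsilon\,\chi_2(u(y))\,a(p).
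\]
On the support of $\chi_2$ we have $\diff y=\lambda\,\diff u$, which gives~(iii). There, the support of $a$ lies strictly between the tips, and on it $W_0$ is positive and strictly concave in $p$, uniformly in $\epsilon$. For small $\epsilon$ the fibers thus remain positively curved and their tips do not move.

\smallskip\noindent\textbf{Step 4: regularity.}
We extend $W$ evenly in $y$. The hypersurface is smooth except over $y=0$ and $y=\pm y_-$. On either side of each of these parallels, the variable $s$ of Step~2 satisfies $|\diff y/\diff s|=\Psi(s)$, where $\Psi\to\infty$ and $s\Psi'/\Psi\to0$ as $s\to0$. As a function of $y$, it therefore satisfies
\begin{equation}\label{e:s}
s'\to0,\qquad s\,s''=-s\Psi'/\Psi^3\to0 .
\end{equation}
Hence $s^2$ and its first two $y$-derivatives tend to zero. It follows that $R$ is $C^2$ with $R'(y_-)=0$, and that the hypersurface is $C^2$ over $\pm y_-$.

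Over $y=0$, away from the right tip, the hypersurface depends smoothly on $y$ and $s^2$, so it is $C^2$. Near the right tip it is the graph
\[
t=s^2-\eta^2/9+g(s,\eta/3).
\]
By Lemma~\ref{l:Z}(iii) and~\eqref{e:s}, the functions $g_{\eta\eta}$, $g_{s\eta}s'$, and $g_{ss}s'^2+g_ss''$ tend to zero as $y\to0$, uniformly in $\eta$, and so do $g$ and its first derivatives. The graph is therefore $C^2$. Points~(i) and~(ii) follow from $h_+=h\circ u$ and $h_-=-R$, with $u(y_+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Fix an irrational $\kappa\in(0,1)$. Let $\Sigma$ be the image of $\Sigma_0$ under the map $\xi\mapsto\xi/(1+\kappa\,\xi(\partial_x))$. This map is fiberwise projective and smooth on $\{|p|<1/\kappa\}$, so the fibers of $\Sigma$ are positively curved. It replaces $h_\pm$ by $h_\pm/(1+\kappa h_\pm)$, which have the same signs and critical points.

Choose a smooth rotation invariant 1-form $\vartheta$ with values strictly inside the fibers of $\Sigma$. Let $G$ be the fiberwise gauge function of $\Sigma$ centered at $\vartheta$. Away from the graph of $\vartheta$, the function $G^2$ is $C^2$ with positive definite fiberwise Hessian. Let $H$ be a smooth convex regularization of the maximum of $G^2$ and $\frac12+\rho|\xi-\vartheta|^2$, for small $\rho>0$, equal to the former near $\Sigma$ and to the latter near $\vartheta$. Then $H$ is a $C^2$ Tonelli Hamiltonian with $H^{-1}(1)=\Sigma$. Its dual $L$ is a $C^2$ Tonelli Lagrangian with $e_0(L)=\frac12$. The periodic orbit along the equator at the right tip has action $2\pi h_+(0)<0$, and it is contractible. Thus $k=1$ lies in $(e_0(L),\cu(L))$.

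The critical points of $h_\pm$ give six periodic orbits: two along the equator, and one along each of the parallels $\pm y_+$ and $\pm y_-$. We show that there are no others.

On $\Sigma_0$, the level $p=-\frac12$ consists of three critical points and arcs joining them. For $p\in(-1,-\frac12)$ the level is one closed curve, enclosing the area $2\pi(1-|p|)$. For $p\in(-\frac12,1)$, $p\neq0$, it consists of one closed curve in each hemisphere, enclosing the area $\pi(1-|p|)$. The projective map divides both $p$ and the areas by $1+\kappa p$. In terms of the new momentum, the areas become
\[
2\pi(1-\kappa p-|p|)\qquad\text{and}\qquad\pi(1-\kappa p-|p|).
\]
By~\eqref{e:drift}, $\Delta$ equals $2\pi(\kappa-1)$ or $\pi(\kappa\pm1)$, which are not in $2\pi\mathbb{Q}$.

It remains to consider the orbits with $p=0$, which pass through a pole. Those in the northern hemisphere cross the annulus $\{p=h_+(y),\ 0<y<y_+\}\subset\Sigma$, which is transverse to the flow. Near $p=0$ the return map to this annulus is continuous, and for $p\neq0$ it is the rotation by $\pi(\kappa+1)$ modulo $2\pi$. So it is the same irrational rotation for $p=0$. The southern hemisphere is symmetric.
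\end{proof}

\section{Smooth Lagrangians with rotational symmetry}\label{s:smooth}

For a smooth Lagrangian, the singularities of the area at degenerate critical points are too strong to cancel. We keep the notation of Section~\ref{ss:reduction}.

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Suppose that a level $k\in(e_0(L),\cu(L))$ has finitely many prime periodic orbits. Then $h_\pm$ have finitely many critical points. Moreover, $\Delta$ is constant on each connected family of regular closed level curves, since it is continuous and avoids $2\pi\mathbb{Q}$.

On $\T^2$ we have $\min h_+<\max h_-$. Otherwise there would be a closed 1-form $\omega=p\,\diff x+\eta(y)\,\diff y$, with $p$ constant, on which $H\leq k$. Then $L+k\geq\omega$, and all contractible loops would have non-negative action. On $S^2$, the same argument with $p=0$ shows that $\min h_+<0$ or $\max h_->0$. After reversing $x$ if necessary, we assume the former.

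Set $p_0=\min h_+$, and let $Y$ be a component of $\{h_-\leq p_0\}$ containing a minimum point of $h_+$. In both cases $Y$ is a compact interval with non-empty interior, and on $S^2$ it avoids the poles. We restrict $B$ to a slightly larger interval, on which $h_->p_0$ outside $Y$. For $p\neq p_0$ near $p_0$, let $D(p)$ be the sum of the values of $\Delta$ over the level curves. This function is bounded.

We claim that all critical points of $h_\pm$ in $Y$ with value $p_0$ are non-degenerate. Set $t=p-p_0$ and
\[
\Psi_\epsilon(p)=\chi(t)\,\frac{t}{t^2+\epsilon^2},
\]
where $\chi$ is a cutoff with small support that equals $1$ near $0$. By~\eqref{e:drift}, an integration by parts, and Stokes' theorem,
\begin{equation}\label{e:test}
\int_B\Psi_\epsilon(p)\,\diff y\wedge\diff\eta=\int\Psi_\epsilon(p)D(p)\,\diff p=O(|\log\epsilon|).
\end{equation}
Here $B$ is oriented so that $\diff y\wedge\diff\eta$ is positive at the right tips and negative at the left ones.

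We split the left-hand side with a partition of unity. Where $p|_B$ is a submersion, the contribution is $O(|\log\epsilon|)$. Near a critical point of $h_\pm$ with value $p_0$, the Morse lemma with parameter $y$ gives coordinates $(y,v)$ on $B$ in which $\pm t=f(y)-v^2$, where $f=\pm(h_\pm-p_0)$. For either sign, the contribution is
\[
\operatorname{Re}\iint\frac{\rho(y,v)}{f(y)+i\epsilon-v^2}\,\diff v\,\diff y,
\]
where $\rho\geq0$ is smooth, compactly supported, and positive at the critical point. The even part of $\rho$ in $v$ is $\rho(y,0)+O(\min\{v^2,1\})$, and the error term contributes $O(|\log\epsilon|)$. Integrating the main term over $v\in\R$, we obtain
\[
\pi\int\rho(y,0)\operatorname{Im}\big[(f(y)+i\epsilon)^{-1/2}\big]\,\diff y .
\]
The imaginary part is negative everywhere, and it is at most $-\epsilon^{-1/2}/C$ where $|f|\leq\epsilon$. At a degenerate critical point, $|f|\leq\epsilon$ on an interval of length at least $\epsilon^{1/3}/C$. The left-hand side of~\eqref{e:test} would then be at most $-\epsilon^{-1/6}/C+O(|\log\epsilon|)$, which is impossible. This proves the claim.

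At the left endpoint $y_0$ of $Y$, the function $h_--p_0$ changes sign. By the claim, $y_0$ is a regular point of $h_-$. Let $y_1$ be the leftmost critical point of $h_+$ or $h_-$ in $Y$ with value $p_0$. It is a non-degenerate minimum of $h_+$ or a non-degenerate local maximum of $h_-$. The level $p_0$ over $[y_0,y_1]$ is thus a homoclinic loop to a hyperbolic saddle of the reduced flow. It is a limit of regular closed level curves, with $p\downarrow p_0$ in the first case and $p\uparrow p_0$ in the second. These curves spend an unbounded time near the saddle, where $\dot x\neq0$, and a bounded time elsewhere. Hence $|\Delta|\to\infty$ along the family, which contradicts the constancy of $\Delta$.
\end{proof}

\end{document}
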